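\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The word problem for 3-free Artin groups]{A short proof that 3-free Artin groups have a quadratic-time word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasco-Garc\'ia, Cumplido and Morris-Wright proved that, in an Artin group without relations of length~3, every non-geodesic word can be shortened by a rightward reducing sequence, and that this solves the word problem in quadratic time. We give a short proof of their theorem. We build the Cayley graph one sphere at a time, in such a way that the cosets of the two-generator subgroups are gated, and we read the reducing sequences off this structure. The proof also shows that the geodesic words form a regular language.
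\end{abstract}

\maketitle

\section{Introduction}

An Artin group is given by a finite set of generators $S$ and, for each pair $a,b\in S$, at most one relation $aba\cdots=bab\cdots$, with $m_{ab}\geq2$ letters on each side. One sets $m_{ab}=\infty$ when there is no relation. The group is \emph{3-free} if no $m_{ab}$ equals~3. We are concerned with the problem of rewriting a word over the standard generators into a geodesic one. It has been solved for the following families:
\begin{itemize}
\item two-generator Artin groups \cite{MM,HR};
\item large and sufficiently large Artin groups \cite{HR,HR2};
\item 3-free Artin groups \cite{BCM};
\item Artin groups with no subdiagram of type $A_3$ or $B_3$ \cite{BCHMR}.
\end{itemize}

This article gives a new proof of the third result, which is stated in full in Section~\ref{sec:main}.

\begin{theorem}[Blasco-Garc\'ia, Cumplido, Morris-Wright \cite{BCM}]
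In a 3-free Artin group, a freely reduced word is geodesic if and only if it admits no rightward reducing sequence. Any word can be rewritten into a geodesic one in quadratic time.
\end{theorem}

The proof in \cite{BCM} follows the strategy of Holt and Rees \cite{HR}. One singles out an optimal reducing sequence, proves that it is unique, and checks that the resulting reduction map respects the relations of the group. This last step examines every position that a commutation or a two-generator move can have relative to a reducing sequence. The arguments of \cite{BCHMR} specialize to those of \cite{BCM} in the 3-free case.

We proceed in the opposite order, and never have to compare two reducing sequences. We first prove that each coset of a two-generator standard subgroup has a \emph{gate}, an element through which all its elements can be reached geodesically from the identity. For this we construct a graph with that property and recognize it as the Cayley graph. The only point to check in the construction is that one relation is transitive, and this involves just three generators. Reducing sequences then come from a single induction on length. Finally, a finite automaton takes the place of the search procedure of \cite{BCM}. The only results that we quote concern groups with two generators: the description of their geodesics \cite{MM} and the basic properties of the map $\tau$ \cite{HR}. Both are also inputs to \cite{BCM}.

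Several of the ideas have earlier sources. The rewriting notions are those of \cite{HR,BCM}. Growing a space outwards from a base point, with identifications dictated by rank two residues, is modelled on the constructions of buildings by Ronan \cite{Ro} and Ronan--Tits \cite{RT}; universal covers are built in a similar way in \cite{Os,CCHO}. Recognizing the group through its action on the result is van der Waerden's trick. For large type, longest two-generator divisors are studied in \cite{CHR}, and regularity of the geodesics is proved in \cite{HR}. Statements close to our Lemma~\ref{lem:descent}(a) appear in \cite[Proposition~4.5]{HR} and \cite[Proposition~5.4]{BCMR}. There they come after the rewriting theorems, whereas here the lemma is the starting point.

The word problem has also been approached without geodesics. Juh\'asz \cite{Ju} obtains the isoperimetric bound $n^6$ for 3-free Artin groups by small cancellation theory, and the preprint \cite{OAI} gives a decision procedure for all Artin groups, with no complexity bound. We use neither. We make no claim about the larger class treated in \cite{BCHMR}.

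Section~\ref{sec:background} fixes notation and treats groups with two generators, and Section~\ref{sec:RRS} recalls rightward reducing sequences. In Section~\ref{sec:main} we deduce the Main Theorem from three propositions, which are proved in Section~\ref{sec:props}. Three short lemmas are postponed to Section~\ref{sec:lemmas}.

\section{Background}\label{sec:background}

\subsection{Words in Artin groups}

We fix a 3-free Artin group $G$ with standard generating set $S$; the constants in running times depend on $G$. The cyclic case being trivial, we assume that $|S|\geq 2$. Throughout, $m_{ab}>2$ implies $m_{ab}\geq4$. A \emph{pair} is a two-element subset $I=\{a,b\}$ of $S$, written $ab$ in subscripts. We denote by $A_I$ the Artin group on $I$, regarded as an abstract group.

A \emph{letter} is an element $a^{\pm1}$ with $a\in S$, and its \emph{name} is $a$. We speak of \emph{$a$-letters}, and of \emph{$I$-letters} when the name lies in $I$. We write $x\perp y$ if the letters $x,y$ have distinct names $a,b$ with $m_{ab}=2$, and $x\perp T$ if $x\perp t$ for all $t\in T$. Two letters \emph{commute} if they have the same name or are related by $\perp$. The empty word is $\epsilon$, and $f[w]$ and $l[w]$ are the first and last letters of $w$. A \emph{syllable} of a freely reduced word is a maximal nonempty subword whose letters are all equal.

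The word length of an element $g$ of $G$ or of $A_I$ is denoted by $|g|$. A word is \emph{geodesic} if it is a shortest representative of its element. The relators have even length, so $|gx|=|g|\pm1$ for every letter $x$. We call $x$ a \emph{descent} of $g$ if $|gx^{-1}|<|g|$, that is, if some geodesic word for $g$ ends in $x$. Notions defined for elements are also applied to the geodesic words representing them.

\subsection{Geodesics in two-generator Artin groups}

Let $I=\{a,b\}$ and $m=m_{ab}$, and suppose for now that $2<m<\infty$. A word in $I$-letters is \emph{alternating} if all its letters have the same sign and consecutive letters have different names. For a freely reduced word $w$, let $p(w)$ be the minimum of $m$ and the greatest length of a positive alternating subword. Define $n(w)$ in the same way with negative subwords.

\begin{proposition}[{\cite[Proposition~4.3]{MM}}]\label{prop:MM}
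A freely reduced word $w$ is geodesic in $A_I$ if and only if $p(w)+n(w)\leq m$. If $p(w)+n(w)<m$, it is the only geodesic word for its element.
\end{proposition}

\begin{definition}[\cite{HR}]
A freely reduced word $w$ with $p(w)+n(w)=m$ is \emph{critical} if $w=P\eta Q$, where one of $P,Q$ is positive alternating of length $p(w)$ and the other is negative alternating of length $n(w)$. If $P$ or $Q$ is empty, we also require that $w$ have only one alternating subword of length $m$. We then put
\[\tau(w)=Q'\,\delta(\eta)\,P'.\]
Here $\delta$ exchanges $a$ and $b$ if $m$ is odd and is the identity if $m$ is even. The words $P',Q'$ are alternating, with the lengths and signs of $P,Q$, and are chosen so that $\tau$ changes the names of both the first and the last letter.
\end{definition}

By \cite[Proposition~2.1]{HR}, this choice is possible and $\tau(w)$ represents the same element as $w$. The two words have the same length, and
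\begin{equation}\label{eq:tau}
l[\tau(w)]\text{ has the sign of $f[w]$, and its name differs from that of $l[w]$.}
\end{equation}

In the next lemma we allow $m=2$ and $m=\infty$ again. Part (b) is a slight sharpening of \cite[Lemma~2.3]{HR}.

\begin{lemma}\label{lem:dihedral}
Let $w$ be a geodesic word in $A_I$.
\begin{enumerate}
\item[(a)] If $w$ has fewer than $m$ syllables, then it is the only geodesic word for its element, and it is not critical.
\item[(b)] If $2<m<\infty$ and $x\neq l[w]$ is a descent of $w$, then $w$ has a critical suffix $\kappa$ with $l[\tau(\kappa)]=x$ whose first two letters have different names.
\item[(c)] The letters $x$ and $x^{-1}$ are never both descents of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are clear in $\mathbb Z^2$ and in a free group, so let $2<m<\infty$. Put $p=p(w)$ and $n=n(w)$. The word $w$ has at least $p+n$ syllables, which gives (a).

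For (b), we may assume that $x$ is positive. The word $wx^{-1}$ is freely reduced and not geodesic. By Proposition~\ref{prop:MM}, $p+n=m$ and $wx^{-1}$ ends in a negative alternating word of length $n+1\leq m$. In particular $p\geq1$. The shortest suffix $\kappa$ of $w$ that begins with a positive alternating word of length $p$ is therefore critical. Its first two letters have different names: this is clear if $p\geq2$, and if $p=1$ its second letter is negative. The name of $l[w]$ differs from that of $x$, by alternation if $n>0$, and because $l[w]\neq x$ is positive if $n=0$. So $l[\tau(\kappa)]=x$ by \eqref{eq:tau}.

If (c) failed, we could choose $w$ ending in $x^{-1}$, and (b) would contradict \eqref{eq:tau}.
\end{proof}

For $t\in A_I$, let $\sigma(t)$ be the minimum of $m$ and the number of syllables in a geodesic word for~$t$. By (a), this does not depend on the word, and $\sigma(t)=m<\infty$ whenever $t$ has two descents.

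\section{Rightward Reducing Sequences}\label{sec:RRS}

The next two definitions come from \cite{BCM}.

\begin{definition}
Let $I=\{a,b\}$ with $2<m_{ab}<\infty$, and let $u$ be a word that begins and ends with $I$-letters. Call its letters with names outside $I$ \emph{internal}, and suppose that deleting them leaves a critical word $\hat u$. Write $u=u_pu_qu_s$, where $u_p$ is the longest prefix, and $u_s$ the longest suffix, in which only one of the names $a,b$ occurs. These do not overlap, since $\hat u$ has at least four syllables.

The word $u$ is \emph{pseudo 2-generated (P2G) critical}, with \emph{pseudo-generators} $a$ and $b$, if the letters of $u_p$ commute with $f[u]$, those of $u_s$ commute with $l[u]$, and the internal letters of $u_q$ are $\perp I$.

In that case we sort the internal letters, in their given order, into three words. Those of $u_p$ form $\alpha$. Reading from left to right, an internal letter of $u_s$ goes into $\beta=\beta(u)$ if it fails to commute with $a$, with $b$, or with a letter already in $\beta$; these are the letters that cannot be moved to the left of $\hat u$. The remaining ones form $\rho$. Commutations turn $u$ into $\alpha\rho\hat u\beta$, and we put $\tau(u)=\alpha\rho\tau(\hat u)\beta$.
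\end{definition}

\begin{definition}
A \emph{rightward sequence} on a word $w$ is a factorization $w=\mu w_1\cdots w_kw_{k+1}$, with $k\geq0$ and $w_1,\dots,w_k$ nonempty, such that the words defined by
\[u_1=w_1,\qquad u_{i+1}=x_i\beta_iw_{i+1},\quad\text{where } x_i=l[\tau(\hat u_i)],\ \beta_i=\beta(u_i)\quad(1\leq i\leq k),\]
are P2G critical, with the possible exception of $u_{k+1}$. It \emph{delivers} the letter $x$ if $u_{k+1}=x\nu$, where every letter of $\nu$ commutes with $x$. A word admits a \emph{rightward reducing sequence} (RRS) if it has a prefix $wx^{-1}$ such that some rightward sequence on $w$ delivers $x$.
\end{definition}

To \emph{apply} a sequence delivering $x$, replace $u_i$ by $\tau(u_i)$ for $i=1,\dots,k$ in turn, and then replace $x\nu$ by $\nu x$. The result has the same length as $w$, represents the same element, and ends in $x$. Hence a word that admits an RRS is not geodesic.

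The sequences that we construct will have a restricted shape.

\begin{definition}
A sequence delivering $x$ is \emph{tame} if
\begin{itemize}
\item for $1\leq i<k$, the word $\beta_i$ is a power, possibly empty, of a pseudo-generator of $u_{i+1}$;
\item $\beta_k=\epsilon$ if $k\geq1$; and
\item every letter of $\nu$ is $\perp x$.
\end{itemize}
\end{definition}

\begin{example}\label{ex}
Let $m_{ab}=m_{bc}=4$ and $m_{ac}=2$. Factor $w=bcbacba$ as $w_1=bcbac$, $w_2=ba$, $w_3=\epsilon$. Then $\tau(u_1)=cbcb\,a$, so $x_1=b$ and $\beta_1=a$. Next $u_2=baba$ and $\tau(u_2)=abab$. This tame sequence delivers $b$ and turns $w$ into $cbcabab$.
\end{example}

\section{Main Results}\label{sec:main}

Let $W$ be the set of freely reduced words that do not admit an RRS.

\begin{maintheorem}
Let $G$ be a 3-free Artin group.
\begin{enumerate}
\item[(a)] $W$ is the set of geodesic words of $G$.
\item[(b)] $W$ is a regular language, so membership in $W$ can be decided in linear time.
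\item[(c)] Given a geodesic word $w$ and a letter $t$, a geodesic word for $wt$ can be computed in linear time. Hence any word can be rewritten into a geodesic one, and the word problem can be solved, in quadratic time.
\end{enumerate}
\end{maintheorem}

The theorem rests on three propositions. The first serves to prove the second.

\begin{proposition}\label{prop:gate}
For every pair $I$, the natural map $A_I\to G$ is injective, and every coset $gA_I$ contains an element $o$ such that $|ot|=|o|+|t|$ for all $t\in A_I$, where $|t|$ is measured in $A_I$.
\end{proposition}

\begin{proposition}\label{prop:deliver}
If $x$ is a descent of a geodesic word $w$, then some tame sequence on $w$ delivers~$x$.
\end{proposition}

\begin{proposition}\label{prop:automaton}
For each letter $x$, the set $L_x$ of words on which some tame sequence delivers $x$ is regular. Given $w\in L_x$, such a sequence can be found and applied in linear time.
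\end{proposition}

\begin{proof}[Proof of the Main Theorem]
We have seen that geodesic words lie in $W$. If a word is not geodesic, its shortest non-geodesic prefix has the form $wx^{-1}$, where $w$ is geodesic with descent $x$. By Proposition~\ref{prop:deliver}, $w\in L_x$, so the word admits an RRS. This proves (a). It also shows that a word lies outside $W$ exactly when it has a prefix in $\bigcup_xL_xx^{-1}$, so (b) follows from Proposition~\ref{prop:automaton}.

For (c), test whether $w\in L_{t^{-1}}$. If not, then $wt$ is geodesic by Proposition~\ref{prop:deliver}. If so, find and apply a tame sequence delivering $t^{-1}$. This gives a geodesic word $w't^{-1}$, and $w'$ is a geodesic word for $wt$. To rewrite an arbitrary word, perform this step once for each of its letters. The word represents the identity if and only if the output is empty.
\end{proof}

We also recover the following consequence from \cite{BCM}.

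\begin{corollary}
Two geodesic words for the same element of $G$ are related by commutations and applications of $\tau$ to two-generator critical subwords.
\end{corollary}

\begin{proof}
The last letter $x$ of the first word is a descent of the second. By Proposition~\ref{prop:deliver}, such moves make the second word end in $x$. Delete $x$ from both words and use induction on length.
\end{proof}

\subsection{The role of 3-freeness}

If $m_{ab}\geq4$, an element of $A_{ab}$ with two descents keeps at least three syllables when its last syllable is removed. This drives the induction in Lemma~\ref{lem:descent}, which says that three final syllables in $a,b$ force every other descent to commute with $a$ and $b$. That conclusion is false in the braid group with $m_{ab}=m_{bc}=3$ and $m_{ac}=2$, where the half twist has one geodesic word ending in $aba$ and another ending in $c$.

\section{Proofs of the three propositions}\label{sec:props}

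\subsection{Gated graphs}

Consider a graph whose edges are oriented and labelled by $S$. An edge labelled $a$ reads $a^{-1}$ when it is crossed backwards. For a pair $I$, an \emph{$I$-residue} is a connected component of the graph that remains when the edges with labels outside $I$ are deleted.

\begin{definition}
Let $N\in\{0,1,\dots,\infty\}$. A labelled graph, with a non-negative integer \emph{height} $h(v)\leq N$ for each vertex $v$, is \emph{gated of radius $N$} if the following holds for every pair $I$. Each $I$-residue has a vertex $o$, called its \emph{gate}, and an isomorphism of labelled graphs $v\mapsto v_I$ onto the ball of radius $N-h(o)$ about $1$ in the Cayley graph of $A_I$, such that
\[h(v)=h(o)+|v_I|.\]
\end{definition}

Proposition~\ref{prop:gate} says precisely that the Cayley graph of $G$, with word length as height, is gated of radius $\infty$.

In a gated graph, the gate is the unique lowest vertex of its residue, and $v_I$ is the element read along any path from the gate to $v$ within the residue. Heights change by exactly $1$ along edges. At most one edge leaving $v$ reads a given letter $x$, and we denote its other end by $vx$. This edge exists whenever $h(v)<N$.

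We call $x$ a \emph{descent} of $v$ if $vx^{-1}$ exists and is lower than $v$. For an $I$-letter $x$, this means that $x$ is a descent of $v_I$. We use the following notation.
\begin{itemize}
\item $D(v)\subseteq S$ is the set of names of the descents of $v$.
\item $\sigma_I(v)=\sigma(v_I)$. Note that $\sigma_{ab}(v)\geq3$ implies $m_{ab}\geq4$.
\item $v/a$ is the vertex reached from $v$ by descending along edges labelled $a$ for as long as possible. It is well defined by Lemma~\ref{lem:dihedral}(c), and $a\notin D(v/a)$. We write $v/a/c$ for $(v/a)/c$. If $a\perp c$, this is the gate of the $\{a,c\}$-residue of $v$.
\end{itemize}
A geodesic word for $(v/a)_{ab}$, followed by a suitable power of $a$, is a geodesic word for $v_{ab}$. Together with Lemma~\ref{lem:dihedral}(a), this gives three rules, for $a\neq b$:
\begin{enumerate}
\item[(R1)] If $a,b\in D(v)$, then $\sigma_{ab}(v)=m_{ab}<\infty$.
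\item[(R2)] $\sigma_{ab}(v)-1\leq\sigma_{ab}(v/a)\leq\sigma_{ab}(v)$.
\item[(R3)] If $\sigma_{ab}(v/a)\geq1$, then $b\in D(v/a)$. This applies in particular when $\sigma_{ab}(v)\geq2$ and when $b\in D(v)$.
\end{enumerate}

The following lemmas are proved in Section~\ref{sec:lemmas}. The first two hold in any gated graph.

\begin{lemma}\label{lem:commute}
Let $z$ be a descent of $v$.
\begin{enumerate}
\item[(a)] A letter $x\perp z$ is a descent of $v$ if and only if it is a descent of $vz^{-1}$, and in that case $vx^{-1}z^{-1}=vz^{-1}x^{-1}$.
\item[(b)] Let $I$ be a pair with $z\perp I$, and let $R$ be the $I$-residue of $v$, with gate $o$. Then $z$ is a descent of every $v'\in R$, the $I$-residue of $v'z^{-1}$ has gate $oz^{-1}$, and $(v'z^{-1})_I=v'_I$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:descent}
Let $a,b,c\in S$ be distinct, with $m_{ab}>2$, and let $v$ be a vertex.
\begin{enumerate}
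\item[(a)] If $\sigma_{ab}(v)\geq2$ and $b,c\in D(v)$, then $c\perp b$.
\item[(b)] If $\sigma_{ab}(v)\geq3$ and $c\in D(v)$, then $c\perp\{a,b\}$.
\item[(c)] If $a\perp c$, then $\sigma_{ab}(v)$ and $\sigma_{bc}(v)$ are not both at least $3$.
\end{enumerate}
\end{lemma}

The third lemma is needed only once Proposition~\ref{prop:gate} has been proved.

\begin{lemma}\label{lem:extract}
Suppose that the Cayley graph of $G$ is gated, with word length as height. Let $a,b,c\in S$ be distinct, with $m_{ab}>2$ and $a\perp c$, and let $w$ be a geodesic word with $\sigma_{bc}(w/a/c)\geq3$. Then $w$ has a suffix $q$ such that
\begin{itemize}
\item each letter of $q$ has name $a$ or $c$, or is $\perp\{a,b,c\}$;
\item deleting the $a$-letters of $q$ from $w$ leaves a geodesic word for $w/a$.
\end{itemize}
\end{lemma}

\subsection{Building the Cayley graph}

\begin{proof}[Proof of Proposition~\ref{prop:gate}]
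We construct graphs $X_0\subset X_1\subset\cdots$, with $X_N$ gated of radius $N$. The graph $X_0$ is a single vertex $v_0$ of height $0$. Suppose that $X_N$ has been built.

A \emph{stub} $(v,x)$ consists of a vertex and a letter for which $vx$ does not exist in $X_N$. Thus $h(v)=N$, and $x$ is a descent of $v_Ix$ for each pair $I$ containing its name. For two stubs, write $(v,x)\sim(v',y)$ if, for some pair $I$ containing the names of $x$ and $y$,
\[v\text{ and }v'\text{ lie in the same $I$-residue and }v_Ix=v'_Iy.\]
If the names differ, they determine $I$. If they agree, Lemma~\ref{lem:dihedral}(c) shows that the condition means $(v,x)=(v',y)$. So ``some pair'' can be replaced by ``every pair''. When $x\perp y$, the residue is a ball in $\mathbb Z^2$, and therefore
\begin{equation}\label{eq:square}
(v,x)\sim(v',y)\iff v=ey\text{ and }v'=ex\text{ for some vertex $e$ of height }N-1.
\end{equation}

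\smallskip
\emph{Step 1: $\sim$ is an equivalence relation.} Only transitivity needs proof. Let $(v_1,x)\sim(v,y)\sim(v_2,z)$, and let $a,b,c$ be the names of $x,y,z$. If these lie in one pair, the conclusion is immediate, so let them be distinct.

Suppose first that $b\perp\{a,c\}$. By \eqref{eq:square}, there are vertices $e_1,e_2$ of height $N-1$ with $v=e_1x=e_2z$, $v_1=e_1y$ and $v_2=e_2y$. Since $e_1$ and $e_2$ lie in the same $\{a,c\}$-residue, Lemma~\ref{lem:commute}(b) shows that $v_1$ and $v_2$ do too, and that
\[(v_1)_{ac}\,x=(e_1)_{ac}\,x=v_{ac}=(e_2)_{ac}\,z=(v_2)_{ac}\,z.\]
Hence $(v_1,x)\sim(v_2,z)$.

Otherwise we may assume, by symmetry, that $m_{ab}>2$. The element $v_{ab}\,y$ has the two descents $x$ and $y$. One of its geodesic words consists of a geodesic word for $(v/b)_{ab}$ followed by a power of $b$. So $\sigma_{ab}(v/b)\geq m_{ab}-1\geq3$. In the same way $\sigma_{bc}(v/b)\geq m_{bc}-1\geq1$, so $c\in D(v/b)$ by (R3). Lemma~\ref{lem:descent}(b) now gives $c\perp\{a,b\}$.

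By \eqref{eq:square}, $v=ez$ and $v_2=ey$ for some $e$ of height $N-1$. Since $v_1$ lies in the $\{a,b\}$-residue of $v$, Lemma~\ref{lem:commute}(b) gives $v_1=e'z$, where $e'$ has height $N-1$, lies in the $\{a,b\}$-residue of $e$, and satisfies
\[e'_{ab}\,x=(v_1)_{ab}\,x=v_{ab}\,y=e_{ab}\,y.\]
Thus $e'x=ey=v_2$, and $(v_1,x)\sim(v_2,z)$ by \eqref{eq:square}.

\smallskip
\emph{Step 2: the next sphere.} Form $X_{N+1}$ by adding a vertex of height $N+1$ for each class of stubs and, for each stub $(v,x)$, an edge reading $x$ from $v$ to its class. Fix a pair $I$. Two stubs $(v,x)$ and $(v',y)$, with $x,y$ both $I$-letters, lead to the same new vertex exactly when they come from the same $I$-residue and $v_Ix=v'_Iy$. So distinct $I$-residues stay disjoint, and each grows into the next ball of $A_I$. (No edge of the Cayley graph of $A_I$ joins two elements of the same length.) A new vertex that meets no edge labelled in $I$ is an $I$-residue on its own, a ball of radius $0$. Hence $X_{N+1}$ is gated of radius $N+1$.

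\smallskip
\emph{Step 3: the union is the Cayley graph.} The graph $X=\bigcup_NX_N$ is gated of radius $\infty$. Each letter permutes its vertices, and the defining relations hold because each $I$-residue is a copy of the Cayley graph of $A_I$. So $G$ acts on the vertices on the right. The action is transitive, since every vertex other than $v_0$ has a lower neighbour.

Define a map $\pi$ from the vertices to $G$ inductively, by $\pi(v_0)=1$ and $\pi(vx)=\pi(v)x$ for each stub $(v,x)$. This is consistent: $\pi(v)x=\pi(o)\,v_Ix$, where $o$ is the gate of the $I$-residue of $v$, so equivalent stubs give the same value. Then $\pi(v_0g)=g$ for all $g\in G$, and so $g\mapsto v_0g$ identifies the Cayley graph of $G$ with $X$. Finally, heights change by $1$ along edges and every vertex descends to $v_0$, so height equals word length.
\end{proof}

\subsection{Finding a rightward sequence}

From now on, the notation for gated graphs refers to the Cayley graph of $G$.

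\begin{proof}[Proof of Proposition~\ref{prop:deliver}]
We use induction on the length of $w$. Let $y=l[w]$. If $y$ has the same name as $x$, then $y=x$ by Lemma~\ref{lem:dihedral}(c), and we take $k=0$ and $w_1=x$. If $y\perp x$, then $x$ remains a descent when $y$ is removed, by Lemma~\ref{lem:commute}(a). We take a tame sequence on the shorter word and append $y$ to its last factor.

Otherwise the names of $x$ and $y$ form a pair $I=\{a,b\}$, with $2<m_{ab}<\infty$ by (R1). Call a word \emph{clean} if each of its letters is an $I$-letter or is $\perp I$. Write $w=w'r$, where $r$ is the longest clean suffix, and let $\hat r$ be the word formed by the $I$-letters of $r$. Choose a geodesic word $\theta$ for $w'_I$. Reading $r$ letter by letter and using Lemma~\ref{lem:commute}(b), we see that $\theta\hat r$ is a geodesic word for $w_I$. It ends in $y$ and has the descent $x$. By Lemma~\ref{lem:dihedral}(b), it has a critical suffix $\kappa$ with $l[\tau(\kappa)]=x$ whose first two letters have different names. Put $x'=f[\kappa]$, and choose the notation so that $x'$ is a $b$-letter.

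We shall find a rightward sequence on $w$ whose last term has the form
\begin{equation}\label{eq:goal}
u=x'\nu r',\quad\text{with every letter of $\nu$ being $\perp b$,\quad $r'$ clean,\quad and }\hat u=\kappa.
\end{equation}
Such a word $u$ ends in $y$, and $\nu$ lies in $u_p$. So $u$ is P2G critical with $\beta(u)=\epsilon$, and appending an empty factor gives a sequence that delivers $x$. In each of the three cases below, this sequence is tame by construction.

\smallskip
\emph{Case 1: $\kappa$ is a suffix of $\hat r$.} The corresponding suffix of $r$ has the form \eqref{eq:goal}, with $\nu=\epsilon$, and we take it as $w_1$.

\smallskip
In the remaining cases $\theta$ is nonempty, and hence so is $w'$. Let $c$ be the name of $l[w']$. By the choice of $r$, we have $c\notin I$ and $c\not\perp I$. So $\theta$ has at most two syllables, by Lemma~\ref{lem:descent}(b). The first syllable of $\kappa$ is the single letter $x'$, and therefore $\kappa=x'a^j\hat r$ for some $j\in\mathbb Z$, where $x'a^j$ is a suffix of $\theta$.

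\smallskip
\emph{Case 2: $j=0$.} Then $x'$ is a descent of $w'$. By induction, some tame sequence on $w'$ has last term $x'\nu$, with every letter of $\nu$ being $\perp b$. Appending $r$ to its last factor gives \eqref{eq:goal}.

\smallskip
\emph{Case 3: $j\neq0$}, as in Example~\ref{ex}. Now $\sigma_{ab}(w')=2$ and $a,c\in D(w')$, so $c\perp a$ by Lemma~\ref{lem:descent}(a). Hence $m_{bc}>2$. We have $w'/a=w'a^{-j}$. This element has the descent $x'$, and $c\in D(w'/a)$ by (R3). By (R1) and (R2), $\sigma_{bc}(w'/a/c)\geq3$.

Let $q$ be the suffix of $w'$ given by Lemma~\ref{lem:extract}. Its $a$-letters spell $a^j$. Deleting them turns $q$ into a word $q'$, and turns $w'$ into a geodesic word $w''$ for $w'/a$, which still ends in a $c$-letter. By induction, a tame sequence $w''=\mu w_1\cdots w_{k+1}$ delivers $x'$. Since $l[w'']$ does not commute with $x'$, we have $k\geq1$ and $w_{k+1}=\epsilon$, and the pseudo-generators of $u_k$ are $b$ and $c$.

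The factor $w_k$ contains a $b$-letter. Indeed, $\hat u_k$ has at least four syllables, and if $k>1$ the prefix $x_{k-1}\beta_{k-1}$ meets at most the first two, by tameness. As $q'$ contains no $b$-letter, it is a suffix of both $w_k$ and $(u_k)_s$.

Now put the deleted letters back. This changes only $w_k$ and $u_k$, say into $w_k^*$ and $u_k^*$. Since $a\perp c$, the word $u_k^*$ is P2G critical, with the same underlying critical word $\hat u_k$. Moreover $\beta(u_k^*)=a^j$. Indeed, the restored letters do not commute with $b$. The other internal letters of $(u_k^*)_s$ are $\perp\{b,c\}$ because $\beta_k=\epsilon$, and those that follow a restored letter lie in $q$ and so commute with $a$. Thus $w=\mu w_1\cdots w_{k-1}w_k^*\,r$ is a rightward sequence with last term $x'a^jr$. This has the form \eqref{eq:goal}, with $\nu=\epsilon$, and $a$ is one of its pseudo-generators, as tameness requires.
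\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:automaton}]
We use non-deterministic finite automata. The \emph{type} of a power of a generator is its prefix of length $2$, or the power itself if it is shorter.

For each pair $I=\{a,b\}$ with $2<m=m_{ab}<\infty$, there is an automaton $M_I$ that accepts exactly the P2G critical words $u$ with pseudo-generators $a,b$ for which $\beta(u)$ is a power of a generator, and whose accepting state records $l[\tau(\hat u)]$ and the type of $\beta(u)$. It guesses the cuts in $u=u_pu_qu_s$ and checks the conditions on the three parts letter by letter. It keeps the type of the part of $\beta(u)$ read so far, and rejects if that part is not a power or if $\hat u$ is not freely reduced. About the part of $\hat u$ read so far, it keeps only
\begin{itemize}
\item the first and last letters, and the values of $p$ and $n$;
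\item the lengths of the longest alternating prefix and suffix, capped at $m$;
\item the number of alternating subwords of length $m$, capped at $2$.
\end{itemize}
These data can be updated letter by letter. They determine whether $\hat u$ is critical and, by \eqref{eq:tau}, the letter $l[\tau(\hat u)]$.

Suppose that $\beta_i$ is a power of an element of $I$. Replacing it by its type in $x_i\beta_iw_{i+1}$ only shortens a run of equal $I$-letters to length two. This affects neither acceptance by $M_I$ nor the recorded output.

Hence $L_x$ is accepted by the following automaton. It skips a prefix $\mu$ and starts some $M_I$. From an accepting state with output $(x_i,\text{type of }\beta_i)$, it may choose a pair $J$ such that $\beta_i$ is a power of an element of $J$, start $M_J$, feed it these at most three letters, and continue reading the input. From an accepting state with output $(x,\epsilon)$, or after reading just $\mu x$, it may instead enter a final state, in which it reads only letters $\perp x$.

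The accepting runs on $w$ describe the tame sequences on $w$ that deliver $x$. To find one in linear time, record for each prefix of $w$ the reachable states, with one predecessor for each, and then trace back from the final state. In a tame sequence, all internal letters of $u_i$ lie in $w_i$. So $u_{i+1}$ has length at most $1+|w_i|+|w_{i+1}|$, and the $u_i$ have total length $O(|w|)$. Each $\tau(u_i)$ is computed in time linear in the length of $u_i$, so the sequence is applied in linear time.
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:commute}]
Part (a) takes place in a residue that is a ball in $\mathbb Z^2$, where it is clear. For (b), part (a) with the two letters exchanged shows that $z$ is a descent of one end of an edge of $R$ if and only if it is a descent of the other end. So $z$ is a descent of every $v'\in R$. Take a descending path in $R$ from $v'$ to $o$. By (a), the same word is read along a descending path from $v'z^{-1}$ to $oz^{-1}$, and no $I$-letter is a descent of $oz^{-1}$. So $oz^{-1}$ is the gate of its $I$-residue, and $(v'z^{-1})_I=v'_I$.
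\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
We use (R1)--(R3) freely. We prove (a) and (b) together, for all triples of generators, by induction on $h(v)$.

(a) Suppose that $m_{bc}>2$. Then $\sigma_{bc}(v)\geq4$, so $\sigma_{bc}(v/b)\geq3$. Also $a\in D(v/b)$. Part (b) for the lower vertex $v/b$ gives $a\perp b$, a contradiction.

(b) One of $a,b$ lies in $D(v)$, say $b$. By (a), $c\perp b$. Moreover $\sigma_{ab}(v/b)\geq2$ and $a,c\in D(v/b)$, so (a) for $v/b$ gives $c\perp a$.

(c) Let $v$ be a counterexample of least height, and put $g=v/b$. Then $m_{bc}\geq4$, both $\sigma_{ab}(g)$ and $\sigma_{bc}(g)$ are at least $2$, and $a,c\in D(g)$. It follows that $b,c\in D(g/a)$, so $\sigma_{bc}(g/a)\geq4$ and $\sigma_{bc}(g/a/c)\geq3$. Symmetrically, $\sigma_{ab}(g/c/a)\geq3$. But $g/a/c=g/c/a$, since $a\perp c$. This vertex is a lower counterexample.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
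It is enough to write $w=w_0q$, with the letters of $q$ as stated and $a\notin D(w_0)$. Indeed, let $q'$ be $q$ without its $a$-letters. Commutations turn $w$ into a geodesic word $w_0q'a^j$, and $a\notin D(w_0q')$ by Lemma~\ref{lem:commute}(a). So $w_0q'$ represents $w/a$.

We use induction on the length of $w$. If $a\notin D(w)$, take $q=\epsilon$. Otherwise write $w=w^-z$, where $z$ is a letter with name $d$. Let $o=w/a/c$, the gate of the $\{a,c\}$-residue of $w$. If $d\in\{a,c\}$, then $w^-/a/c=o$, and we apply the induction hypothesis to $w^-$.

Suppose that $d\notin\{a,c\}$, and put $g=w/a$. Since $a,d\in D(w)$ and $\sigma_{bc}(g/c)\geq3$, rules (R1)--(R3) give
\[\sigma_{bc}(g)\geq3,\qquad \sigma_{ad}(g)\geq m_{ad}-1,\qquad d\in D(g).\]
So $d\neq b$ by Lemma~\ref{lem:descent}(c), and then $d\perp\{b,c\}$ by Lemma~\ref{lem:descent}(b). If $m_{ad}>2$, then $a\in D(g/d)$ by (R3), while $\sigma_{bc}(g/d)=\sigma_{bc}(g)\geq3$ by Lemma~\ref{lem:commute}(b). Lemma~\ref{lem:descent}(b) would then give $a\perp b$, which is false. Hence $d\perp\{a,b,c\}$.

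Lemma~\ref{lem:commute}(b), applied to $\{a,c\}$ and then to $\{b,c\}$, now gives $w^-/a/c=oz^{-1}$ and $\sigma_{bc}(oz^{-1})=\sigma_{bc}(o)\geq3$. So the induction hypothesis again applies to $w^-$.
\end{proof}

\begin{thebibliography}{BCHMR}

\bibitem[BCHMR]{BCHMR} R. Blasco-Garc\'ia, M. Cumplido, D. F. Holt, R. Morris-Wright and S. Rees, \emph{Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams}, arXiv:2412.12195.

\bibitem[BCM]{BCM} R. Blasco-Garc\'ia, M. Cumplido and R. Morris-Wright, \emph{The word problem is solvable for 3-free Artin groups in quadratic time}, arXiv preprint, first posted April 2022.

\bibitem[BCMR]{BCMR} R. Boyd, R. Charney, R. Morris-Wright and S. Rees, \emph{The Artin monoid Cayley graph}, arXiv:2303.09504.

\bibitem[CCHO]{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, arXiv:1409.3892.

\bibitem[CHR]{CHR} L. Ciobanu, D. F. Holt and S. Rees, \emph{Rapid decay and Baum--Connes for large type Artin groups}, arXiv:1203.1198.

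\bibitem[HR12]{HR} D. F. Holt and S. Rees, \emph{Artin groups of large type are shortlex automatic with regular geodesics}, Proc. London Math. Soc. \textbf{104} (2012), 486--512.

\bibitem[HR13]{HR2} D. F. Holt and S. Rees, \emph{Shortlex automaticity and geodesic regularity in Artin groups}, Groups Complex. Cryptol. \textbf{5} (2013), 1--23.

\bibitem[Ju]{Ju} A. Juh\'asz, \emph{On the isoperimetric functions of a class of Artin groups}, arXiv:2507.16770.

\bibitem[MM]{MM} J. Mairesse and F. Math\'eus, \emph{Growth series for Artin groups of dihedral type}, Internat. J. Algebra Comput. \textbf{16} (2006), 1087--1107.

\bibitem[OAI]{OAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Os]{Os} D. Osajda, \emph{A combinatorial non-positive curvature I: weak systolicity}, arXiv:1305.4661.

\bibitem[Ro]{Ro} M. A. Ronan, \emph{A construction of buildings with no rank 3 residues of spherical type}, in: Buildings and the Geometry of Diagrams, Lecture Notes in Math. \textbf{1181}, Springer, 1986.

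\bibitem[RT]{RT} M. A. Ronan and J. Tits, \emph{Building buildings}, Math. Ann. \textbf{278} (1987), 291--306.

\end{thebibliography}

\end{document}
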